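\documentclass{article}
\usepackage{amsmath,amssymb}

\title{\bf A direct proof of the categorification\\ of the adjoint representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\g{\mathfrak g}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\Id{\mathrm{Id}}
\def\Hom{\mathrm{Hom}}
\def\lra{\longrightarrow}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}

\begin{document}
\maketitle

\section{Introduction}

For a complex simple simply-laced Lie algebra $\g$, let $R$ be the irreducible
representation of $U_q(\g)$ whose highest weight is the highest root.
Huerfano and Khovanov \cite{HK} lifted $R$ to an abelian category $\cC$. This
category has a summand $\cC_\mu$ for each root $\mu$, a copy of graded vector
spaces, and one further summand $\cC_0$, the graded modules over the zigzag
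algebra of the Dynkin diagram. It carries exact functors
$\cE_\al,\cF_\al,\cK_\al^{\pm1}$, and their main theorem consists of the
following statements:

(i) every defining relation of $U_q(\g)$ lifts to an isomorphism of functors
(Proposition~\ref{relations} below);

(ii) the standard symmetries $\tau,\psi,\omega$ of $U_q(\g)$ lift to passage to
the right adjoint, to a duality and to an involution of $\cC$
(Propositions~\ref{adjoints} and~\ref{dualities});

(iii) the Grothendieck group of $\cC$ is a lattice in $R$, in which projective
and simple objects give the canonical basis and its dual, and dimensions of
morphism spaces give the invariant form (Proposition~\ref{groth});

(iv) the braid group action on $R$ lifts to $D^b(\cC)$
(Propositions~\ref{twists} and~\ref{braid}).

\vspace{0.1in}

In this paper we prove all four statements from the definitions, by means of two
observations.

The first is that most relations are too long to start or end in $\cC_0$. Leave
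aside the relations that move $K_\al$ past a generator, and the commutator of
$E_\al$ with $F_\al$, which are easy. Every other relation changes the weight by
a vector $\lambda$ with $(\lambda,\lambda)=4$ or $6$. Such a vector is not a
root, so the relation compares two functors between categories of vector spaces.
The equation $(\mu+\lambda,\mu+\lambda)=(\mu,\mu)$ then leaves just two
situations for the initial weight $\mu$, whatever the rank. In each of them both
sides can be read off from a walk of at most three steps.

The second is that the invertibility of the braid functors and the braid
relation are the same cancellation, which removes a doubled letter from a tensor
product of complexes. In the first case it leaves the identity functor. In the
second it leaves a complex that is visibly symmetric in the two generators.

\vspace{0.1in}

The proof in \cite{HK} starts from the fact that certain explicit formulas
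define the representation $R$. It lifts the relations by comparing classes in
the Grothendieck group, with separate arguments according to the source and the
target, and it refers to \cite{KS,ST} for the braid relations. The formulas are
due to Lusztig \cite{L1}. A verification can be found in Jantzen
\cite[5A.5]{J}, and a derivation from the theory of canonical bases in
\cite{L3}. We reverse the order: the functor isomorphisms come first, and the
formulas for $R$ follow from them. Thus one short computation replaces both the
verification of the formulas and their lifting. The closest earlier argument that
we know is Geck's \cite{G}. He uses inner products of roots to check the
commutators of Lusztig's operators at $q=1$, and notes that the simply-laced case
is much easier.

The category and the functors are those of \cite{HK}, and the adjunctions and
dualities are obtained in essentially the same way as there. The braid complexes
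go back to Khovanov and Seidel \cite{KS}, Rouquier and Zimmermann \cite{RZ} and
Seidel and Thomas \cite{ST}. Our cancellation is an instance of Gaussian
elimination \cite{BN}, which is applied to these complexes in \cite{Q,BQ}; we only
arrange it so that one lemma does all the work. Arbitrary highest weights are
now covered by cyclotomic quiver Hecke algebras \cite{KK} and Rickard complexes
\cite{CK}, with much longer proofs. None of these results is used below. We
need elementary facts about root systems, the fact that an irreducible highest
weight module is determined by its highest weight, and the definition of
Lusztig's braid operators. The canonical basis theorem of \cite{L3} is quoted
only to justify the name of a basis.

\section{Roots and the quantum group}

\subsection{Roots}

Let $\Phi$ be the root system of $\g$, with $(\mu,\mu)=2$ for $\mu\in\Phi$, and
let $\Pi$ be a set of simple roots. The roots form one orbit of the Weyl group,
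so the highest root $\theta$ is the only dominant root. By a \emph{weight} we
mean an element of $\Phi\cup\{0\}$.

For roots $\mu,\nu$ we have $(\mu+\nu,\mu+\nu)=4+2(\mu,\nu)$. Hence
$|(\mu,\nu)|\le2$, and
\[
\mu+\nu\ \mbox{ is }\ \left\{\begin{array}{ll}
\mbox{zero} & \mbox{if }(\mu,\nu)=-2,\\
\mbox{the root }s_\nu\mu & \mbox{if }(\mu,\nu)=-1,\\
\mbox{not a weight} & \mbox{if }(\mu,\nu)\ge0.
\end{array}\right.
\]

\begin{lemma}\label{length}
Let $\ga,\de$ be roots, and suppose that $\mu$ and $\mu+\lambda$ are weights.
\begin{enumerate}
\item If $(\ga,\de)\ge0$ and $\lambda=\ga+\de$, then $\mu=-\ga$, or $\mu=-\de$,
or $\mu$, $\mu+\ga$, $\mu+\de$, $\mu+\lambda$ are all roots.
\item If $(\ga,\de)=-1$ and $\lambda=2\ga+\de$, then $\mu=-\ga$ or
$\mu=-\ga-\de$.
\end{enumerate}
\end{lemma}

\emph{Proof:} In both cases $(\lambda,\lambda)>2$, so neither $\mu$ nor
$\mu+\lambda$ is zero. They are roots, and therefore
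$(\mu,\lambda)=-(\lambda,\lambda)/2$.

In the first case this gives $(\mu,\ga)+(\mu,\de)\le-2$. Either one term is
$-2$, or both are $-1$.

In the second case it gives $2(\mu,\ga)+(\mu,\de)=-3$, so $(\mu,\de)=\pm1$. If
$(\mu,\de)=1$ then $(\mu,\ga)=-2$. If $(\mu,\de)=-1$ then $(\mu,\ga+\de)=-2$,
and $\ga+\de$ is a root. $\square$

\subsection{The quantum group}

Put $\Delta=\Pi\cup(-\Pi)$, and write $E_{-\al}=F_\al$ and
$K_{-\al}=K_\al^{-1}$ for $\al\in\Pi$. Let $[n]=(q^n-q^{-n})/(q-q^{-1})$. In
this notation $U=U_q(\g)$ is the $\Q(q)$-algebra with generators $E_\ga,K_\ga$,
$\ga\in\Delta$, and relations
\begin{align}
&K_\ga K_{-\ga}=1,\quad K_\ga K_\de=K_\de K_\ga,\quad
 K_\ga E_\de=q^{(\ga,\de)}E_\de K_\ga, \label{r1}\\
&E_\ga E_{-\ga}-E_{-\ga}E_\ga=(K_\ga-K_{-\ga})/(q-q^{-1}), \label{r2}\\
&E_\ga E_\de=E_\de E_\ga \qquad\mbox{if }\ga\ne\de,\ (\ga,\de)\ge0, \label{r3}\\
&E_\ga^2E_\de+E_\de E_\ga^2=[2]E_\ga E_\de E_\ga
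 \qquad\mbox{if }(\ga,\de)=-1. \label{r4}
\end{align}
Relation (\ref{r3}) contains $E_\al F_\be=F_\be E_\al$ for $\al\ne\be$, as well
as the commutation of the $E$'s, and of the $F$'s, for orthogonal simple roots.

We call a map antilinear if it is linear with respect to $q\mapsto q^{-1}$. The
antilinear antiautomorphism $\tau$, the antilinear automorphism $\psi$ and the
linear automorphism $\omega$ of $U$ all take $K_\ga$ to $K_{-\ga}$, and
\[
\tau(E_\ga)=qE_{-\ga}K_{-\ga},\qquad \psi(E_\ga)=E_\ga,\qquad
\omega(E_\ga)=E_{-\ga}.
\]

\section{The zigzag algebra}

All modules and vector spaces are graded and finite-dimensional, morphisms
preserve the grading, and $\otimes$ is taken over $\C$. The functor $\{k\}$
raises degrees by $k$. For an object or a functor $V$ and $n\ge0$ put
\[
V^{[n]}=V\{n-1\}\oplus V\{n-3\}\oplus\dots\oplus V\{1-n\},
\]
so that $V^{[0]}=0$ and $V^{[1]}=V$.

Let $\Gamma$ be a finite graph with no loops or multiple edges. Its zigzag
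algebra $A$ has the following basis: orthogonal idempotents $e_\al$ with sum $1$,
one for each vertex; elements $(\al|\be)\in e_\al Ae_\be$ of degree $1$, one for
each ordered pair of adjacent vertices; and elements $X_\al\in e_\al Ae_\al$ of
degree $2$. The only nonzero products of basis elements of positive degree are
$(\al|\be)(\be|\al)=X_\al$.

Let $P_\al=Ae_\al$, and let $L_\al$ be its one-dimensional quotient. Up to
shifts, these are all the indecomposable projective modules and all the simple
modules. We need three properties of $A$, each visible in the basis.

First, if $\Gamma$ is the Dynkin diagram of $\g$, with vertex set $\Pi$, then
\begin{equation}\label{cartan}
e_\be Ae_\al\{-1\}\cong\C^{[n]},\qquad n=|(\al,\be)|.
\end{equation}

Second, let $t:e_\al Ae_\al\to\C$ be the coefficient of $X_\al$. The pairing
$(z,y)\mapsto t(zy)$ between $e_\al A$ and $Ae_\al$ is perfect, since the basis
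$e_\al,(\al|\be),X_\al$ is dual to the basis $X_\al,(\be|\al),e_\al$. It gives
isomorphisms of left and of right modules, respectively,
\begin{equation}\label{pairing}
(e_\al A)^*\cong P_\al\{-2\},\qquad P_\al^*\cong e_\al A\{-2\}.
\end{equation}

Third, $A$ has an antiinvolution $\chi$ that fixes $e_\al$ and $X_\al$ and
exchanges $(\al|\be)$ with $(\be|\al)$.

\section{Categorification}

\subsection{The category and the functors}

Take for $\Gamma$ the Dynkin diagram of $\g$. Let $\cC_0$ be the category of
left $A$-modules. For each root $\mu$ let $\cC_\mu$ be a copy of the category of
vector spaces, and let $\C_\mu\in\cC_\mu$ be $\C$ in degree $0$. The category
$\cC$ is the direct sum of the $\cC_\mu$ over all weights.

Write $e_{-\al}=e_\al$ and $P_{-\al}=P_\al$. For $\ga\in\Delta$, let $\cK_\ga$
act on $\cC_\mu$ as the shift $\{(\mu,\ga)\}$. Let $\cE_\ga$ be zero on
$\cC_\mu$ if $\mu+\ga$ is not a weight, and otherwise let it be the functor
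$\cC_\mu\to\cC_{\mu+\ga}$ given by
\begin{equation}\label{def}
\begin{array}{ll}
V\mapsto V & \mbox{if $\mu$ and $\mu+\ga$ are roots},\\
V\mapsto P_\ga\{-1\}\otimes V\quad & \mbox{if }\mu=-\ga,\\
M\mapsto e_\ga M & \mbox{if }\mu=0.
\end{array}
\end{equation}
With $\cF_\al=\cE_{-\al}$, these are the functors of \cite{HK}. They are exact,
commute with shifts and preserve projective objects.

A product of the $\cE_\ga$, applied to $\cC_\mu$, determines a walk that starts
at $\mu$ and whose steps are the indices $\ga$, read from right to left. By
(\ref{def}) and (\ref{cartan}), a product whose walk starts and ends at roots is
computed by the following rule.

\begin{quote}
\emph{The product is zero if the walk leaves the set of weights. A step from a
root to a root contributes $\Id$. A passage $-\ga\to0\to\de$ contributes
$\Id^{[n]}$, where $n=|(\ga,\de)|$.}
\end{quote}

\subsection{Quantum group relations}

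\begin{prop}\label{relations}
For $\ga,\de\in\Delta$ there are isomorphisms of functors
\begin{align}
&\cK_\ga\cK_{-\ga}\cong\Id,\quad \cK_\ga\cK_\de\cong\cK_\de\cK_\ga,\quad
 \cK_\ga\cE_\de\cong\cE_\de\cK_\ga\{(\ga,\de)\}, \label{f1}\\
&\cE_\ga\cE_{-\ga}\cong\cE_{-\ga}\cE_\ga\oplus\Id^{[(\mu,\ga)]}
 \qquad\mbox{on $\cC_\mu$, if }(\mu,\ga)\ge0, \label{f2}\\
&\cE_\ga\cE_\de\cong\cE_\de\cE_\ga
 \qquad\mbox{if }\ga\ne\de,\ (\ga,\de)\ge0, \label{f3}\\
&\cE_\ga^2\cE_\de\oplus\cE_\de\cE_\ga^2\cong(\cE_\ga\cE_\de\cE_\ga)^{[2]}
 \qquad\mbox{if }(\ga,\de)=-1. \label{f4}
\end{align}
\end{prop}

Replacing $\ga$ by $-\ga$ in (\ref{f2}) covers the weights with $(\mu,\ga)\le0$.

\vspace{0.05in}

\emph{Proof:} The isomorphisms (\ref{f1}) hold because $\cE_\de$ adds $\de$ to
the weight and commutes with shifts.

For $\mu=0$, both products in (\ref{f2}) take $M$ to
$P_\ga\{-1\}\otimes e_\ga M$. If $\mu$ is a root and $n=(\mu,\ga)\ge0$, then
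$\cE_\ga$ vanishes on $\cC_\mu$. The middle point of the walk
$\mu\to\mu-\ga\to\mu$ is a non-weight, a root or zero according as $n=0,1,2$. So
$\cE_\ga\cE_{-\ga}\cong\Id^{[n]}$.

Both sides of (\ref{f3}) vanish on $\cC_\mu$ unless $\mu+\ga+\de$ is a weight,
and then Lemma~\ref{length} applies. If both walks consist of roots, both sides
are $\Id$. Otherwise we may assume by symmetry that $\mu=-\ga$. The two walks are
\[
-\ga\to0\to\de\qquad\mbox{and}\qquad-\ga\to\de-\ga\to\de.
\]
Each of them gives $\Id$ if $(\ga,\de)=1$ and $0$ if $(\ga,\de)=0$.

In (\ref{f4}), Lemma~\ref{length} leaves two values of $\mu$. Since
$\pm(\ga-\de)$ is not a weight, the rule gives
\[
\begin{array}{l|l|l|l}
\mu & \mbox{product} & \mbox{walk} & \mbox{value}\\ \hline
-\ga & \cE_\ga^2\cE_\de & -\ga\to\de-\ga\to\cdots & 0\\
 & \cE_\de\cE_\ga^2 & -\ga\to0\to\ga\to\ga+\de & \Id^{[2]}\\
 & \cE_\ga\cE_\de\cE_\ga & -\ga\to0\to\de\to\ga+\de & \Id\\ \hline
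-\ga-\de & \cE_\ga^2\cE_\de & -\ga-\de\to-\ga\to0\to\ga & \Id^{[2]}\\
 & \cE_\de\cE_\ga^2 & -\ga-\de\to-\de\to\ga-\de\to\cdots & 0\\
 & \cE_\ga\cE_\de\cE_\ga & -\ga-\de\to-\de\to0\to\ga & \Id
\end{array}
\]
In both cases each side of (\ref{f4}) is $\Id^{[2]}$. $\square$

\subsection{Adjointness and dualities}

Taking the right adjoint reverses products and inverts shifts. By the next
proposition it acts on the generators as $\tau$ does.

\begin{prop}\label{adjoints}
The right adjoint of $\cK_\ga$ is $\cK_{-\ga}$, and the right adjoint of
$\cE_\ga$ is $\cE_{-\ga}\cK_{-\ga}\{1\}$.
\end{prop}

\emph{Proof:} The first claim is clear. In the three cases of (\ref{def}) we
have $(\mu+\ga,\ga)=1,0,2$. So the proposed adjoint $\cC_{\mu+\ga}\to\cC_\mu$
is, respectively, $\Id$, $M\mapsto e_\ga M\{1\}$ and
$V\mapsto P_\ga\{-2\}\otimes V$. Now use (\ref{pairing}) and the tensor-Hom
adjunctions
\begin{align*}
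\Hom_A(P_\ga\{-1\}\otimes V,M)&\cong\Hom_\C(V,e_\ga M\{1\}),\\
\Hom_\C(e_\ga M,V)&\cong\Hom_A(M,(e_\ga A)^*\otimes V).\qquad\square
\end{align*}

Let $\Psi$ be the contravariant functor that takes an object of $\cC_\mu$ to its
graded dual in $\cC_\mu$; for $\mu=0$ the dual is made a left module by means of
$\chi$. Let $\Omega$ be the identity on $\cC_0$ and the tautological equivalence
$\cC_\mu\to\cC_{-\mu}$ for each root $\mu$. These functors lift $\psi$ and
$\omega$:

\begin{prop}\label{dualities}
There are isomorphisms of functors
\[
\begin{array}{llll}
\Psi^2\cong\Id, & \Psi\cE_\ga\cong\cE_\ga\Psi, &
\Psi\cK_\ga\cong\cK_{-\ga}\Psi, & \Psi\{1\}\cong\{-1\}\Psi,\\
\Omega^2\cong\Id, & \Omega\cE_\ga\cong\cE_{-\ga}\Omega, &
\Omega\cK_\ga\cong\cK_{-\ga}\Omega, & \Omega\{1\}\cong\{1\}\Omega.
\end{array}
\]
\end{prop}

\emph{Proof:} Definition (\ref{def}) is invariant under
$(\mu,\ga)\mapsto(-\mu,-\ga)$, which gives the second line. In the first line
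only $\Psi\cE_\ga\cong\cE_\ga\Psi$ needs comment. It holds because
$e_\ga\Psi M=(e_\ga M)^*$, and because
\begin{equation}\label{selfdual}
\Psi(P_\ga\{-1\})\cong P_\ga\{-1\}
\end{equation}
by (\ref{pairing}) and $\chi(e_\ga A)=Ae_\ga$. $\square$

\subsection{The Grothendieck group}

The Grothendieck group $G(\cC)$ is a $\Z[q,q^{-1}]$-module, with
$q[M]=[M\{1\}]$. Put
\[
x_\mu=[\C_\mu],\qquad h_\al=h_{-\al}=[P_\al\{-1\}],\qquad l_\al=[L_\al\{-1\}].
\]
The classes $x_\mu,l_\al$ of simple objects form a basis of $G(\cC)$, and the
classes $x_\mu,h_\al$ span the submodule generated by projective objects. By
(\ref{cartan}), $h_\be=\sum_\al q[\,|(\al,\be)|\,]\,l_\al$. The matrix of
coefficients is polynomial in $q$ and equals the identity at $q=0$. Hence
$\{x_\mu,h_\al\}$ is also a basis of $G=\Q(q)\otimes_{\Z[q,q^{-1}]}G(\cC)$.

Every projective object is a sum of shifts of the $\C_\mu$ and $P_\al$. So there
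is a unique form on $G$, antilinear in the first variable and linear in the
second, such that
\begin{equation}\label{form}
\langle[P],[M]\rangle=\sum_i q^i\dim\Hom_\cC(P\{i\},M)
\qquad\mbox{for $P$ projective.}
\end{equation}

\begin{prop}\label{groth}
\begin{enumerate}
\item The functors $\cE_\ga,\cK_\ga$ make $G$ a $U$-module isomorphic to $R$.
The action is given by $K_\ga x_\mu=q^{(\mu,\ga)}x_\mu$, $K_\ga h_\be=h_\be$ and
\[
E_\ga h_\be=[\,|(\ga,\be)|\,]\,x_\ga,\qquad
E_\ga x_\mu=\left\{\begin{array}{ll}
x_{\mu+\ga} & \mbox{if }(\mu,\ga)=-1,\\
h_\ga & \mbox{if }\mu=-\ga,\\
0 & \mbox{otherwise.}\end{array}\right.
\]
\item For $u\in U$ we have $\langle ua,b\rangle=\langle a,\tau(u)b\rangle$.
Distinct weight spaces are orthogonal, and
\[
\langle x_\mu,x_\mu\rangle=1,\qquad
\langle h_\al,h_\be\rangle=q[\,|(\al,\be)|\,],\qquad
\langle h_\al,l_\be\rangle=\de_{\al\be}.
\]
\item $\Psi$ induces the antilinear involution $\psi_R$ that fixes all $x_\mu$
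and $h_\al$, and $\Omega$ induces the linear involution $\omega_R$ with
$x_\mu\mapsto x_{-\mu}$, $h_\al\mapsto h_\al$. They are compatible with $\psi$
and $\omega$, and
\[
\langle\psi_Ra,\psi_Rb\rangle=\langle b,a\rangle,\qquad
\langle\omega_Ra,\omega_Rb\rangle=\langle a,b\rangle.
\]
\end{enumerate}
\end{prop}

\emph{Proof:} Proposition~\ref{relations} gives the relations
(\ref{r1})--(\ref{r4}) on $G$, and the formulas for the action are read off from
(\ref{def}) and (\ref{cartan}). The invariance of the form is
Proposition~\ref{adjoints} inserted in (\ref{form}), and its values come from
$\Hom(P_\al\{i\},M)=(e_\al M)_i$. Part 3 follows from
Proposition~\ref{dualities}, from (\ref{selfdual}), and from (\ref{form}) applied
to pairs of projectives.

It remains to identify $G$ with $R$. A nonzero submodule $N$ is the sum of its
weight spaces, since the $K_\ga$ separate them. A nonzero vector of maximal
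weight in $N$ is killed by $E_\al$ for all $\al\in\Pi$. Its weight is not zero,
because $E_\al\sum_\be c_\be[L_\be]=c_\al x_\al$. So its weight is a dominant
root, and $x_\theta\in N$. By the invariance of the form,
$N^\perp=\{b:\langle N,b\rangle=0\}$ is also a submodule. It does not contain
$x_\theta$, so it is zero. As $N^\perp$ is cut out by $\dim N$ linear equations,
$N=G$. Thus $G$ is irreducible with highest weight $\theta$. $\square$

\vspace{0.1in}

The formulas in part 1 are the ones by which $R$ is presented in
\cite[Section~2.2]{HK}. The basis that satisfies them is the canonical basis
\cite[Theorem~0.6]{L3}, and by part 2 the basis $\{x_\mu,l_\al\}$ is dual to it.
This completes the proof of (iii).

\subsection{The braid group action}

{\bf Complexes of bimodules.} Until the end of the proof of
Proposition~\ref{twists}, $\Gamma$ may be any finite graph without loops or
multiple edges. Juxtaposition of bimodules or of complexes denotes the tensor
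product over $A$, and $\simeq$ denotes homotopy equivalence. Let
$B_\al=Ae_\al\otimes e_\al A$, and for a word in the vertices put
\[
B_{\al_1\dots\al_k}=B_{\al_1}\cdots B_{\al_k}
=Ae_{\al_1}\otimes e_{\al_1}Ae_{\al_2}\otimes\dots\otimes e_{\al_k}A,
\qquad B_\emptyset=A.
\]
Multiplying the $j$-th and $(j+1)$-st factors on the right gives a bimodule map
$\partial_j$, which deletes the $j$-th letter of the word.

Let $y$ run over the basis of $Ae_\al$, and let $y^\vee$ run over the dual basis
of $e_\al A$. The pairing $t$ identifies $B_\al\{-2\}$ with the bimodule of all
linear endomorphisms of $P_\al$, by letting $p\otimes p'$ act as
$w\mapsto p\,t(p'w)$. The action of $A$ on $P_\al$ is therefore a bimodule map
$\eta:A\to B_\al\{-2\}$, and $\eta(1)=\sum y\otimes y^\vee$. Define two-term
complexes, with $A$ in cohomological degree $0$:
\[
\Sigma_\al=(B_\al\stackrel{\partial_1}{\lra}A),\qquad
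\Sigma'_\al=(A\stackrel{\eta}{\lra}B_\al\{-2\}).
\]

Since $e_\al Ae_\al=\C e_\al\oplus\C X_\al$, the bimodule of a doubled letter
splits:
\[
B_{\al\al}=B^e\oplus B^X,\qquad
B^e=Ae_\al\otimes e_\al\otimes e_\al A,\qquad
B^X=Ae_\al\otimes X_\al\otimes e_\al A.
\]
Both $\partial_1$ and $\partial_2$ restrict to the same isomorphism
$B^e\to B_\al$.

\begin{lemma}\label{cancel}
Let $(C,d)$ be a complex of bimodules which, if we forget $d$, is the direct sum
of bimodules $N$, $B_{\al\al}\{k\}$, $B_\al\{k\}$, placed in consecutive
degrees, and a remainder $Z$. Suppose that the components $N\to B^X\{k\}$ and
$B^e\{k\}\to B_\al\{k\}$ of $d$ are isomorphisms. Let $D$ be the subcomplex
generated by $N$ and $B^e\{k\}$. Then $C=D\oplus Z$ in each degree, and
$C\simeq C/D$.
\end{lemma}

\emph{Proof:} Put $V=N\oplus B^e\{k\}$ and $W=B^X\{k\}\oplus B_\al\{k\}$, so
that $C=V\oplus W\oplus Z$. The component $V\to W$ of $d$ is an isomorphism.
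Hence $d$ is injective on $V$, $C=V\oplus dV\oplus Z$, and $D=V\oplus dV$. Let
$s$ be inverse to $d:V\to dV$ on $dV$, and zero on $V\oplus Z$. The
null-homotopic chain map $ds+sd$ takes values in $D$ and is the identity on $D$.
So $D$ is a contractible direct summand of the complex $C$. $\square$

\begin{prop}\label{twists}
We have $\Sigma_\al\Sigma'_\al\simeq A\simeq\Sigma'_\al\Sigma_\al$, and for
$\al\ne\be$
\[
\begin{array}{ll}
\Sigma_\al\Sigma_\be\Sigma_\al\simeq\Sigma_\be\Sigma_\al\Sigma_\be &
\mbox{if $\al,\be$ are adjacent},\\
\Sigma_\al\Sigma_\be\cong\Sigma_\be\Sigma_\al & \mbox{if they are not.}
\end{array}
\]
\end{prop}

\emph{Proof:} Both $\Sigma_\al\Sigma'_\al$ and $\Sigma'_\al\Sigma_\al$ have the
form
\[
B_\al\lra B_{\al\al}\{-2\}\oplus A\lra B_\al\{-2\}.
\]
Up to sign, the component $B_\al\to B_{\al\al}\{-2\}$ takes $p\otimes p'$ to
$\sum p\otimes p'y\otimes y^\vee$ in the first complex and to
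$\sum y\otimes y^\vee p\otimes p'$ in the second. Since
$\sum t(p'y)y^\vee=p'$ and $\sum y\,t(y^\vee p)=p$, the part in $B^X\{-2\}$ is
$p\otimes X_\al\otimes p'$ in both cases. The component
$B_{\al\al}\{-2\}\to B_\al\{-2\}$ is $\pm\partial_1$ or $\pm\partial_2$.
Lemma~\ref{cancel} applies with $N=B_\al$ and leaves $A$.

A product $\Sigma_{\al_1}\cdots\Sigma_{\al_n}$ has one summand $B_w$ for each
subword $w$ (that is, for each set of positions), and its differential is
$\partial_1-\partial_2+\partial_3-\cdots$. We claim that the left hand side of
each of the two remaining relations is homotopy equivalent to
\begin{equation}\label{symmetric}
B_{\al\be}\oplus B_{\be\al}\stackrel{\partial_1-\partial_2}{\lra}
B_\al\oplus B_\be\stackrel{\partial_1}{\lra}A.
\end{equation}
This suffices, because (\ref{symmetric}) is symmetric in $\al$ and $\be$.

If $\al,\be$ are not adjacent, then $B_{\al\be}=B_{\be\al}=0$, and
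$\Sigma_\al\Sigma_\be$ is (\ref{symmetric}) itself. If they are adjacent, then
$\Sigma_\al\Sigma_\be\Sigma_\al$ is
\[
B_{\al\be\al}\lra B_{\al\be}\oplus B_{\al\al}\oplus B_{\be\al}\lra
B_\al\oplus B_\be\oplus B_\al\lra A.
\]
Since $(\al|\be)(\be|\al)=X_\al$, the map $\partial_2$ takes $B_{\al\be\al}$
isomorphically onto $B^X$. Apply Lemma~\ref{cancel} with $N=B_{\al\be\al}$ and
with either copy of $B_\al$. In degree $-1$ the subcomplex $D$ is
$dB^e=\{(-b,0,b):b\in B_\al\}$. So passing to the quotient removes
$B_{\al\be\al}$ and $B_{\al\al}$ and identifies the two copies of $B_\al$. The
result is (\ref{symmetric}). $\square$

\vspace{0.1in}

The terms of these complexes are projective as right modules. Tensoring with
them therefore defines a braid group action, up to isomorphism of functors, on
both the homotopy category and the derived category of $A$-modules.

\vspace{0.1in}

\noindent{\bf The action on $D^b(\cC)$.} We return to the Dynkin diagram. For
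$\al\in\Pi$, Lusztig's operator $T_\al$ on a finite-dimensional $U$-module is
determined by the following formula \cite[5.2.2]{L2}, \cite[Chapter~8]{J}. If
$F_\al v=0$ and $K_\al v=q^{-m}v$, then
\[
T_\al E_\al^{(j)}v=(-1)^jq^{j(m-j+1)}E_\al^{(m-j)}v,\qquad 0\le j\le m,
\]
where $E_\al^{(j)}=E_\al^j/[j]!$. In $R$ only $m=0,1,2$ occur. Writing
$n_+=\max(n,0)$, we obtain $T_\al h_\al=-q^2h_\al$ and
\begin{equation}\label{T1}
T_\al x_\mu=(-q)^{(\mu,\al)_+}x_{s_\al\mu}.
\end{equation}
The zero weight space $R_0$ is spanned by $h_\al$ and the $l_\be$ with
$\be\ne\al$. The latter are killed by $E_\al$ and $F_\al$, and so are fixed by
$T_\al$. Since $E_\al F_\al h_\al=[2]h_\al$, it follows that
\begin{equation}\label{T2}
T_\al=1-qE_\al F_\al\quad\mbox{on }R_0.
\end{equation}

Define an endofunctor $\Theta_\al$ of $D^b(\cC)$ as follows. On $D^b(\cC_0)$ it
is tensoring with $\Sigma_\al$. For a root $\mu$ it is the functor
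\[
D^b(\cC_\mu)\lra D^b(\cC_{s_\al\mu}),\qquad V\mapsto V\{k\}[k],
\qquad k=(\mu,\al)_+,
\]
where $[k]$ now denotes the cohomological shift.

\begin{prop}\label{braid}
The functors $\Theta_\al$ are equivalences and satisfy the braid relations up to
isomorphism. On the Grothendieck group $\Theta_\al$ acts as $T_\al$.
\end{prop}

\emph{Proof:} On $D^b(\cC_0)$ the first sentence is Proposition~\ref{twists}.
On the root summands $\Theta_\al$ is clearly invertible, and the reflections
$s_\al$ satisfy the braid relations, so we only have to compare shifts. If
$(\al,\be)=0$, the total shift of $\Theta_\al\Theta_\be$ on $D^b(\cC_\mu)$ is
$(\mu,\al)_++(\mu,\be)_+$. If $(\al,\be)=-1$, then $s_\al\be=\al+\be$ and
$s_\al s_\be\al=\be$, so the total shift of $\Theta_\al\Theta_\be\Theta_\al$ is
\[
(\mu,\al)_++(\mu,\al+\be)_++(\mu,\be)_+.
\]
Both expressions are symmetric in $\al$ and $\be$. The last claim follows from
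(\ref{T1}) and (\ref{T2}), because $B_\al\otimes_AM=\cE_\al\cF_\al M\{1\}$ for
$M\in\cC_0$. $\square$

\vspace{0.1in}

\emph{Remark} In \cite{HK} the generator acts on $R_0$ as $qE_\al F_\al-1$. The
braid relations are homogeneous, so the functors $\Theta_\al[1]$ also satisfy
them, and they lift that normalization.

\vspace{0.05in}

\emph{Remark} No step involves a division in the ground field, so $\C$ may be
replaced by any field. The proof of Proposition~\ref{twists} also applies to the
skew-zigzag algebras of \cite{HK}, in which $(\al|\be)(\be|\al)$ is a nonzero
multiple of $X_\al$: the pairing $t$ is still perfect, and
$B_{\al\be\al}\to B^X$ is still an isomorphism.

\end{document}
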